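# Exact quantum speed limit time for a qubit with variable velocity inside a leaky cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum speed limit (QSL) time tells how soon a quantum system can reach a prescribed state. For a qubit moving uniformly inside a leaky cavity, plots at a few velocities have suggested that this time grows with the velocity. In this work, the velocity may vary arbitrarily within an interval, and the problem is treated analytically. We prove that faster motion always preserves at least as much coherence if and only if every admissible motion is Markovian, and that a single two-velocity motion decides this. In that case the slowest uniform motion attains the exact minimum evolution time. For strong coupling, the time needed to reach the orthogonal state in uniform motion increases strictly up to a critical velocity, beyond which it is infinite. Finally, the decay time in fast uniform motion grows quadratically with the velocity, but any fixed relative tolerance in the velocity makes the minimum time saturate. We find the limit exactly.

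## 1. Introduction

A quantum state cannot be changed arbitrarily quickly. For a closed system with energy spread $\Delta E$ and mean energy $E$ above the ground state, the results of Mandelstam and Tamm [1] and of Margolus and Levitin [2] show that reaching an orthogonal state takes a time

$$\tau\ge\max\left\{\frac{\pi\hbar}{2\Delta E},\frac{\pi\hbar}{2E}\right\}.\tag{1}$$

For open systems, Deffner and Lutz obtained a quantum speed limit (QSL) time from the Bures angle [3], and Zhang et al. obtained one from the relative purity [4]. In Ref. [5], Xu et al. related the former to non-Markovianity. Recently, Mai and Yu gave a qubit bound that is attainable when the dynamics can be chosen freely [6]. These bounds contain the average speed of a given evolution, so they do not determine the least time allowed by a restricted control. Such control problems have been studied for qubits at rest [7, 8].

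Mortezapour et al. showed that uniform motion inside a leaky cavity can protect entanglement and coherence [9, 10]. In Ref. [11], Hadipour et al. plotted the relative-purity bound for this model at two couplings, with four velocities each. They concluded that the QSL time increases with the velocity and becomes nearly constant in time. A classical driving field was included in Refs. [12, 13]. These works solve for the amplitude analytically, but they keep the velocity constant and read its effect from plots.

Here we allow any time-dependent velocity in an interval, and we study the attainable minimum time itself. Theorem 1 gives a necessary and sufficient condition for faster motion always to slow the loss of coherence. Theorem 2 proves that the orthogonalization time increases with the velocity at strong coupling. Theorem 3 gives the exact limit of the minimum time at high velocity. To our knowledge, none of these results was known.

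In Sec. 2, we describe the model and derive the properties of its amplitude. In Sec. 3, we prove the results on the QSL time. Sec. 4 contains the conclusion.

## 2. Qubit with variable velocity inside a leaky cavity

Let us take the model of Refs. [9–11] with a prescribed trajectory $z(t)$. With $\hbar=1$, excited state $|0\rangle$ and ground state $|1\rangle$,

$$\hat H=\omega_0|0\rangle\langle0|+\sum_k\omega_ka_k^\dagger a_k+\sum_k\sin\frac{\omega_k[z(t)-l]}{c}\,\big(g_k|0\rangle\langle1|a_k+\text{h.c.}\big).\tag{2}$$

The field starts in the vacuum. As in the results of Ref. [11], the spectral density is the resonant Lorentzian $J(\omega)=\gamma\lambda^2/\{2\pi[(\omega-\omega_0)^2+\lambda^2]\}$. In the rotating frame, $\rho_{00}(t)=|A(t)|^2\rho_{00}(0)$ and $\rho_{01}(t)=A(t)\rho_{01}(0)$, where

$$\dot A(t)=-\int_0^tF(t,s)A(s)\,ds,\qquad A(0)=1.\tag{3}$$

The kernel is the integral of $J(\omega)e^{-i(\omega-\omega_0)(t-s)}$ times the two sine factors. We extend the frequency integral to the real line and take $l\to\infty$, as in Refs. [10, 11, 13]. Only the term containing the difference of the positions survives:

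$$F(t,s)=g^2e^{-\lambda(t-s)}\cosh\frac{(\lambda+i\omega_0)[z(t)-z(s)]}{c},\qquad g^2=\frac{\gamma\lambda}{4}.\tag{4}$$

Put $\beta=\dot z/c$, and define the Doppler shift $\Omega(t)=\omega_0\beta(t)$ and the phase $\Theta(t)=\int_0^t\Omega$. Our theorems concern the nonrelativistic kernel

$$F(t,s)=g^2e^{-\lambda(t-s)}\cos[\Theta(t)-\Theta(s)].\tag{5}$$

The error of this replacement is bounded in Eq. (9).

A *window* is an interval $[\Omega_-,\Omega_+]$ with $0\le\Omega_-<\Omega_+$. A *flight* is a measurable function $\Omega(t)$, $t\ge0$, with values in the window. Introduce real pseudomode amplitudes [14] by

$$B+iC=g\int_0^te^{-\lambda(t-s)+i[\Theta(t)-\Theta(s)]}A(s)\,ds.$$

Then $X=(A,B,C)^{\mathsf T}$ starts at $(1,0,0)^{\mathsf T}$ and satisfies

$$\dot X=M(\Omega)X,\qquad M(\Omega)=\begin{pmatrix}0&-g&0\\ g&-\lambda&-\Omega\\0&\Omega&-\lambda\end{pmatrix}.\tag{6}$$

Since $\frac{d}{dt}|X|^2=-2\lambda(B^2+C^2)$,

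$$|X|\le1,\qquad\int_0^\infty(B^2+C^2)\,dt\le\frac1{2\lambda}.\tag{7}$$

Two flights can be compared through the adjoint equation, which here describes the flight run backwards.

**Lemma 1.** Let $X_1,X_2$ belong to flights $\Omega_1,\Omega_2$. Fix $T$, and let $\tilde X$ belong to the flight $s\mapsto\Omega_1(T-s)$. With $S=\mathrm{diag}(1,-1,1)$, we have $A_1(T)=\tilde X(T-t)^{\mathsf T}SX_1(t)$ for $0\le t\le T$, and

$$A_2(T)-A_1(T)=\int_0^T[\Omega_2(t)-\Omega_1(t)]\big[\tilde B(T-t)C_2(t)+\tilde C(T-t)B_2(t)\big]dt.\tag{8}$$

*Proof.* Because $M^{\mathsf T}S=SM$, the derivative of $\tilde X(T-t)^{\mathsf T}SX_2(t)$ is the integrand. Its values at $t=0$ and $t=T$ are $\tilde A(T)$ and $A_2(T)$. The case $\Omega_2=\Omega_1$ gives the first statement, including $\tilde A(T)=A_1(T)$. ∎

The kernel (4) results from replacing $\Omega$ by $\Omega-i\lambda\beta$ in Eq. (6), and Eq. (8) still applies. If $|\beta|\le\beta_+<1$, the complex solution has $\int(|B|^2+|C|^2)\le1/[2\lambda(1-\beta_+)]$. The Cauchy–Schwarz inequality then shows that the amplitudes for (4) and (5) obey

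$$\sup_{t\ge0}|A_{(4)}(t)-A_{(5)}(t)|\le\frac{\beta_+}{2\sqrt{1-\beta_+}}.\tag{9}$$

All velocities in Ref. [11] have $\beta\le10^{-7}$.

Next consider a uniform flight with $\Omega>0$. Let $u$ have the Laplace transform $1/Q(p)$, where

$$Q(p)=(p-\lambda)(p^2+\Omega^2)+g^2p.$$

Substitution in Eq. (6) gives

$$e^{\lambda t}(A,B,C)=(\ddot u+\Omega^2u,\ g\dot u,\ g\Omega u).\tag{10}$$

Every real root of $Q$ lies in $(0,\lambda)$. If all three roots are real, $u$ is a convolution of growing exponentials, so $B>0$ for $t>0$. Otherwise, write the roots as $r$, $\zeta=\sigma+i\nu$ and $\bar\zeta$, with $\nu>0$ and $R=|\zeta|$. Then

$$r+2\sigma=\lambda,\qquad rR^2=\lambda\Omega^2,\qquad\sigma>0.\tag{11}$$

In both cases $A(t)\to0$ as $t\to\infty$.

For complex roots we use a first-minimum test, of the kind known for third-order linear systems [15]. Let $N$ be a real polynomial of degree at most two with $N(\zeta)\notin\mathbb R$. Let $\psi=\arg N(\zeta)\in(0,2\pi)$, and define

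$$D[N]=N(r)-|N(\zeta)|\exp\left[-\frac{(r-\sigma)(2\pi-\psi)}{\nu}\right].\tag{12}$$

**Lemma 2.** Let $f$ have the transform $N/Q$. The first local minimum of $G=e^{-rt}f$ in $t>0$ is at $(2\pi-\psi)/\nu$, and its value is $D[N]/|\zeta-r|^2$. If $r>\sigma$, all later minima are higher.

*Proof.* Partial fractions give

$$G=\frac{N(r)}{|\zeta-r|^2}+\frac1\nu\,\mathrm{Im}\frac{N(\zeta)e^{(\zeta-r)t}}{\zeta-r},\qquad\dot G=\frac{|N(\zeta)|}{\nu}e^{(\sigma-r)t}\sin(\nu t+\psi).\tag{13}$$

The minima occur at $\nu t+\psi=2\pi j$, $j\ge1$. There $G=[N(r)-|N(\zeta)|e^{(\sigma-r)t}]/|\zeta-r|^2$. ∎

We also need a comparison principle of a type familiar from delay equations [16].

**Lemma 3.** Let $A$ and $A_*$ solve Eq. (3) with bounded real kernels satisfying $F(t,s)\le F_*(t-s)$ for $0\le s\le t\le T$. If $A_*>0$ on $[0,T)$, then $A\ge A_*$ on $[0,T]$.

*Proof.* Variation of constants gives

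$$A(t)-A_*(t)=\int_0^tA_*(t-t')\int_0^{t'}[F_*(t'-s)-F(t',s)]A(s)\,ds\,dt'.$$

The right side is nonnegative up to the first zero of $A$. That zero therefore cannot occur before $T$. ∎

## 3. QSL time for variable velocity

We first recall how the usual bounds depend on $A$. For a qubit with Bloch vector $\mathbf n$, the relative-purity bound of Refs. [4, 11], with initial time $\tau$ and driving time $\tau_D$, is

$$\tau_{QSL}=\tau_D\,\frac{|\mathbf n(\tau)\cdot[\mathbf n(\tau+\tau_D)-\mathbf n(\tau)]|}{\int_\tau^{\tau+\tau_D}|\dot{\mathbf n}|\,dt}.\tag{14}$$

The maximally coherent state used in Ref. [11] has $\mathbf n=(A\cos\omega_0t,\,A\sin\omega_0t,\,A^2-1)$ in the laboratory frame. Take $\tau_D=\chi/\omega_0$, and let $\omega_0\to\infty$ with $\chi$, $g$, $\lambda$ and the flight fixed. Since $|\dot A|\le g$, wherever $A(\tau)\ne0$ we obtain

$$\omega_0\tau_{QSL}\to(1-\cos\chi)\,|A(\tau)|.\tag{15}$$

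For short driving times, the growth reported in Ref. [11] thus amounts to growth of the coherence $|A(\tau)|$ with the velocity.

A flight is *Markovian* if $|A|$ never increases, which is the absence of information backflow [17]. Equivalently, the Deffner–Lutz bound for the excited state is saturated at every driving time [5].

Since $A$ is real, each initial state moves along a fixed curve in the rotating frame, parametrized by $A$. The flight only determines when each point is reached. For $0\le a<1$, define

$$T(a)=\inf\{t:A(t)\le a\},\qquad T_{\min}(a)=\inf_{\text{flights}}T(a).\tag{16}$$

Thus $T_{\min}(a)$ is the best possible QSL time for the window. We write $T_\Omega(a)$ for a uniform flight. The excited state becomes orthogonal to itself at time $T(0)$.

Our first criterion uses the variable $w=(B+iC)/A=qe^{i\phi}$. By Eq. (6), $\dot w=f_\Omega(w)$ with $f_\Omega(w)=g+(g\,\mathrm{Re}\,w-\lambda+i\Omega)w$. In polar form,

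$$\dot q=g(1+q^2)\cos\phi-\lambda q,\qquad\dot\phi=\Omega-\frac gq\sin\phi.\tag{17}$$

The *test flight* starts at $w=0$. It uses $\Omega_-$ as long as $\dot q>0$, and then $\Omega_+$ as long as $\dot\phi>0$. If a stage lasts forever, its limit point is taken as its endpoint. The test is *passed* if $q$ stays bounded in the first stage and $\phi\le\pi/2$ in the second.

**Theorem 1.** For any $\gamma,\lambda>0$ and any window, the following are equivalent.

(a) Whenever two flights satisfy $\Omega_1(t)\le\Omega_2(t)$ for all $t$, we have $|A_1(t)|\le|A_2(t)|$ for all $t$.

(b) Every flight is Markovian.

(c) The test is passed.

We call such a window *ordered*. In an ordered window, for $0<a<1$, every flight obeys

$$T_{\min}(a)=T_{\Omega_-}(a)\le T(a)\le T_{\Omega_+}(a),\tag{18}$$

and $T_\Omega(a)$ is strictly increasing in $\Omega$.

*Proof that (b) implies (a) and the final statements.* Suppose a flight has $A(t_0)=0$, and continue it with the constant value $\Omega_+$. By (b), $A$ stays zero, and Eq. (6) then gives $X=0$. This is impossible, because the linear flow is invertible. Hence every flight has $A>0$ and $B\ge0$, and consequently $C\ge0$. Equation (8) now gives (a) and Eq. (18).

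For uniform flights, $B$ is analytic and therefore positive almost everywhere. If $\Omega_2>\Omega_1$, also $C_2>0$ for $t>0$. The integral in Eq. (8) is then strictly positive, which gives strict monotonicity.

*Proof that (a) implies (b).* By continuity, it suffices to treat flights whose values stay a positive distance from the ends of the window. Add to such a flight a small multiple of any bounded nonnegative function. Statement (a) and Eq. (8) give

$$A(T)\big[\tilde B(T-t)C(t)+\tilde C(T-t)B(t)\big]\ge0,\qquad0\le t\le T.$$

The parts of the flight before and after $t$ can be chosen independently. By Lemma 1, any two states $X,X'$ reached by such flights therefore satisfy

$$(AA'-BB'+CC')(B'C+C'B)\ge0.\tag{19}$$

A flight of short duration $s$ has $X'=(1,gs,0)+O(s^2)$, which gives $AC\ge0$. The choice $X'=X$ gives $(A^2-B^2+C^2)BC\ge0$.

Let $[0,t_0]$ be the maximal initial interval on which $A,B\ge0$, and suppose $t_0<\infty$. Since $\Omega>0$, Eq. (6) gives $C(t_0)>0$. Thus $A\ge0$ near $t_0$. It follows that $B(t_0)=0$ and that $B<0$ at times arbitrarily close to $t_0$. At those times $(A^2-B^2+C^2)BC<0$, a contradiction. So $A,B\ge0$ at all times, which is (b).

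*Shape of the test flight.* If $\Omega_-=0$, the first stage runs along the positive real axis. If $\Omega_->0$, it begins with $\phi=\Omega_-t/2+O(t^2)$, and $\dot q>0$ keeps $\phi<\pi/2$. At a first zero of $\dot\phi$ within this stage we would have $\ddot\phi=g\dot q\sin\phi/q^2>0$, which is impossible. So $\phi$ increases.

If $q$ is bounded, the first stage ends at a point $P$ with $\dot q=0$, $\dot\phi\ge0$ and $\phi<\pi/2$. This includes the case in which $P$ is a limiting equilibrium. The second stage then starts with $\dot\phi>0$. Along it,

$$\ddot q=(2gq\cos\phi-\lambda)\dot q-g(1+q^2)\dot\phi\sin\phi.$$

This linear equation for $\dot q$ has zero initial value and negative forcing while $0<\phi\le\pi/2$. Hence $q$ decreases strictly. It stays away from zero, because $\dot\phi>0$ gives $q>g\sin\phi/\Omega_+$. If the test is passed, the stage ends at a point $P'\ne0$ with $\dot\phi=0$ and $\dot q\le0$.

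*Proof that (b) implies (c).* Under (b), $A>0$, so $q$ cannot diverge in finite time. Suppose it diverges in an infinite first stage. Then $X/|X|$ converges to an eigenvector of $M(\Omega_-)$ with $A=0$. Such an eigenvector requires $B=0$ and $\Omega_-=0$. But $\Omega_-=0$ gives $C\equiv0$, so this cannot happen.

If the second stage crosses $\phi=\pi/2$, an admissible flight has $B/A<0$, contrary to (b). When the first stage is infinite, we obtain this flight by switching after a sufficiently long finite time.

*Proof that (c) implies (b).* We build an invariant region from extremal arcs, as in the stability theory of planar switched systems [18]. Let $K$ be the compact region bounded by the two arcs of the test flight and the segment from $P'$ to $0$. It lies in the closed first quadrant. We claim that

$$(w-y)\cdot f_\Omega(y)\le0\tag{20}$$

whenever $w\notin K$, $y$ is a nearest point of $K$, and $\Omega$ lies in the window.

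On an arc generated by $\Omega_\pm$, an outward normal has polar components $(q\dot\phi,-\dot q)$. Its scalar product with $f_\Omega$ is $-q\dot q(\Omega-\Omega_\pm)$, which is nonpositive on both arcs. On the closing segment, $q\le|P'|$, so Eq. (17) gives $\dot\phi\le0$ for every admissible $\Omega$. This proves Eq. (20) away from $0$, $P$ and $P'$.

At these three points, it suffices to write $f_\Omega(y)$ as a nonnegative combination of initial velocities of curves in $K$ starting at $y$.

- At $0$, it is the initial velocity of the first arc.
- At $P$, it is a nonnegative multiple of the initial velocity of the second arc.
- At $P'$, it combines the inward radial direction and the clockwise circular direction. The latter stays in $K$ because $q$ decreases along the second arc.

We finish with the usual distance argument [19]. Along any flight, let $d(t)$ be the distance from $w(t)$ to $K$. Equation (20) and the local Lipschitz continuity of $f_\Omega$ give $\frac{d}{dt}d^2\le2Ld^2$ almost everywhere near $K$, for a constant $L$. Since $d(0)=0$, Gronwall's inequality keeps $w$ in $K$. Then $\dot A/A=-g\,\mathrm{Re}\,w$ is bounded and nonpositive, so $A$ is positive and nonincreasing. ∎

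The criterion can be made explicit. Let $y_1\approx2.107$ and $y_2\approx3.644$ solve $y\ln y=\pi/2$ and $y\ln y=3\pi/2$, respectively.

**Corollary.**

(i) A uniform flight with $\Omega>0$ is Markovian if and only if $Q$ has only real roots or $D[p]\ge0$. This requires $\Omega<y_2\lambda$, and the constant $y_2$ is optimal.

(ii) The window $[0,\Omega]$ is ordered if and only if $\gamma\le\lambda$ and either $Q$ has only real roots or $D[p(p-\Gamma)]\ge0$. Here $\Gamma=(\lambda-\sqrt{\lambda^2-\gamma\lambda})/2$. For $\gamma\le\lambda$, the largest such $\Omega$ is at least $\lambda-\Gamma$, and its ratio to $\lambda$ tends to $y_1$ as $\gamma/\lambda\to0$.

*Proof.* (i) The amplitude is analytic and tends to zero, so Markovianity is equivalent to $B\ge0$. Real roots were treated in Sec. 2. For complex roots, $r\le\sigma$ implies $D[p]\le r-R<0$. Lemma 2 therefore gives the criterion.

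For real roots, their product $\lambda\Omega^2$ is below $\lambda^3$, so $\Omega<\lambda$. For complex roots, put $x=r/R$ and $\arg\zeta=\pi/2-\theta$. The criterion reads

$$\ln\frac1x\le\frac{(x-\sin\theta)(3\pi/2+\theta)}{\cos\theta}.$$

If $x\le3/4$, the right side is at most $3\pi x/2$, because

$$x\theta+\tfrac{3\pi}2x(1-\cos\theta)\le2\pi x\sin\theta\le\tfrac{3\pi}2\sin\theta.$$

Hence $1/x\le y_2$, which also holds if $x>3/4$. Equation (11) gives $\Omega/\lambda<1/x$. Optimality follows from $D[p]\to\lambda-\Omega e^{-3\pi\lambda/(2\Omega)}$ as $g\to0$.

(ii) At rest, $\dot q=g(1+q^2)-\lambda q$. The solution diverges if $\gamma>\lambda$, and otherwise tends to $q_0=\Gamma/g$. By the proof of Theorem 1, the window is then ordered exactly when the uniform flight started from $(1,q_0,0)$ has $B\ge0$ at all times. For this flight, $e^{\lambda t}B$ has the transform $q_0p(p-\Gamma)/Q(p)$. Moreover,

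$$Q(p)=p(p-\Gamma)(p-\lambda+\Gamma)-\Omega^2(\lambda-p)$$

has a root $r>\lambda-\Gamma\ge\Gamma$.

If the other roots $r_2,r_3$ are real, each of the factors $(p-\Gamma)/(p-r)$, $p/(p-r_2)$ and $1/(p-r_3)$ is the transform of a positive measure. Thus $B\ge0$. If they are complex, then $2\sigma<\Gamma<r$, and Lemma 2 gives the criterion.

In the second stage of the test, $\dot\phi\le\Omega-(\lambda-\Gamma)\sin\phi$, so the test is passed for $\Omega\le\lambda-\Gamma$. Property (b) passes to smaller windows and to limits, so by (i) a largest ordered window exists. Finally, $D[p(p-\Gamma)]\to\lambda^2-\Omega^2e^{-\pi\lambda/\Omega}$ as $g\to0$, which gives $y_1$. ∎

The coupling alone thus does not decide Markovianity, as was assumed in Ref. [11]. Every uniform flight with $\Omega\ge y_2\lambda$ has some backflow, however weak the coupling. Conversely, take $\gamma=6\lambda$ and $\Omega=\sqrt{23}\,\lambda/3$. Then $r=2\lambda/3$, $\sigma=\lambda/6$ and $R<2\lambda$, so $D[p]>\lambda(2/3-2e^{-3\pi/8})>0$. This strongly coupled flight is Markovian.

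We now turn to strong coupling, $\gamma>\lambda$, where no window containing zero is ordered. The times $T_\Omega(a)$ nevertheless increase with the velocity.

**Theorem 2.** If $\gamma\le\lambda$, then $T_\Omega(0)=\infty$ for all $\Omega$. If $\gamma>\lambda$, there is an $\Omega_\perp\in(0,g]$ such that $T_\Omega(0)$ is finite for $\Omega<\Omega_\perp$ and infinite for $\Omega>\Omega_\perp$. For every $a\in[0,1)$, $T_\Omega(a)$ is strictly increasing on $[0,\Omega_\perp)$.

For $\Omega>0$, we have $T_\Omega(0)=\infty$ exactly when $Q$ has only real roots, or when $r>\sigma$ and $D[p^2+\Omega^2]>0$. Moreover, $\Omega_\perp/g\to1$ as $\lambda/\gamma\to0$.

*Proof.* Let $\Omega>0$. We first show that $A$ either vanishes during its first descent or never vanishes. For real roots $A>0$, so assume complex roots. Suppose $B$ has a first positive zero $t_1$.

Put $U=e^{-rt}u$ and $b=\sigma-r$. Then

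$$\ddot U-2b\dot U+(b^2+\nu^2)U=1,\qquad U(0)=0,\qquad\dot U=\frac{e^{bt}\sin\nu t}{\nu}.$$

At $t_1$ we have $U>0$ and $\dot U=-rU$. Let $G=e^{(\lambda-r)t}A$, the function in Lemma 2 for $N=p^2+\Omega^2$. Using $\ddot u-2\sigma\dot u+R^2u=e^{rt}$ and Eq. (11), we find

$$G(t_1)=1-\frac{2\sigma}{\lambda}R^2U(t_1).\tag{21}$$

Suppose $r\le\sigma$. Then $t_1$ exists, because $D[p]<0$. The quantity $\dot U^2+(b^2+\nu^2)U^2-2U$ starts at zero and has derivative $4b\dot U^2\ge0$. At $t_1$ this gives

$$R^2U\ge(r^2+b^2+\nu^2)U\ge2.$$

Since $2\sigma/\lambda\ge2/3$, Eq. (21) gives $G(t_1)\le-1/3$. So $A$ vanishes before $t_1$.

Suppose instead that $r>\sigma$ and $A(t_1)>0$. Then $\dot G(t_1)=(\lambda-r)G(t_1)>0$. Also $t_1>\pi/\nu$, because $\dot U+rU>0$ on $(0,\pi/\nu]$. By Eq. (13), these two facts force $\nu t_1+\psi>2\pi$. The first minimum of $G$ therefore precedes $t_1$ and is positive. Lemma 2 gives $A>0$ at all times. This proves the claim about the first descent and, with Lemma 2, the stated criterion.

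Consequently, if $T_\Omega(0)<\infty$, both $B$ and $C$ are positive on $(0,T_\Omega(0))$. At $T=T_\Omega(a)$, Eq. (8) gives

$$\partial_\Omega A(T)=2\int_0^TB(T-t)C(t)\,dt>0.\tag{22}$$

Every slightly smaller $\Omega$ thus reaches $a$ strictly earlier.

Now let $0\le\Omega_0<\Omega_1$ with $T_{\Omega_1}(0)<\infty$. The function $\Omega\mapsto T_\Omega(0)$ is lower semicontinuous, so it attains a finite minimum on $[\Omega_0,\Omega_1]$. By Eq. (22), the minimum occurs only at $\Omega_0$. Hence $T_{\Omega_0}(0)<T_{\Omega_1}(0)$. Equation (22) then holds throughout $(0,\Omega_1]$, and the same argument applies to every $a$.

At rest, $\ddot A+\lambda\dot A+g^2A=0$. The solution is positive for $\gamma\le\lambda$ and changes sign for $\gamma>\lambda$. This proves the first statement and, by continuity, $\Omega_\perp>0$.

At each root of $Q$, $N(p)=g^2p/(\lambda-p)$. For complex roots this gives

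$$N(r)=\frac{g^2r}{2\sigma},\qquad|N(\zeta)|=\frac{g^2R}{|r+\bar\zeta|}<g^2.\tag{23}$$

If $\Omega\ge g$, then $N(r)=r^2+\Omega^2>g^2$, so $r>2\sigma$ and $D[N]>0$. Thus $\Omega_\perp\le g$. Finally, as $\lambda\to0$ at fixed $g$, the amplitude converges on bounded time intervals to

$$\frac{\Omega^2+g^2\cos(\sqrt{g^2+\Omega^2}\,t)}{g^2+\Omega^2}.$$

This changes sign for every $\Omega<g$, so $\Omega_\perp/g\to1$. ∎

In particular, a uniformly moving qubit never reaches the orthogonal state if $v\ge c\sqrt{\gamma\lambda}/(2\omega_0)$.

The slowest uniform flight can also be optimal outside ordered windows. At every coupling,

$$T_{\min}(a)=T_{\Omega_-}(a)\quad\text{if }\Omega_-=0\ \text{ or }\ (\Omega_-+\Omega_+)T_{\Omega_-}(a)\le2\pi.\tag{24}$$

Indeed, either condition gives $\cos[\Theta(t)-\Theta(s)]\le\cos[\Omega_-(t-s)]$ up to time $T_{\Omega_-}(a)$, and Lemma 3 applies.

At high velocity, however, uniform flight is far from optimal. Fix the ratio $\mu=\Omega_+/\Omega_->1$, and define

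$$\eta=\cos\alpha,\qquad\tan\alpha-\alpha=\frac{\pi}{\mu-1},\qquad0<\alpha<\frac\pi2.\tag{25}$$

Let $T^{(\eta)}(a)$ be the first time at which

$$A^{(\eta)}(t)=e^{-\lambda t/2}\Big(\cosh\frac{ht}2+\frac\lambda h\sinh\frac{ht}2\Big),\qquad h=\sqrt{\lambda^2-\eta^2\gamma\lambda},\tag{26}$$

equals $a$, with $h=0$ understood as a limit. This is the amplitude at rest with $g$ replaced by $\eta g$.

**Theorem 3.** Fix $\gamma$, $\lambda$ and $0<a<1$. For uniform flights with $\Omega\to\infty$,

$$T_\Omega(a)=\frac{4\Omega^2}{\gamma\lambda^2}\ln\frac1a+O(1).\tag{27}$$

For windows with fixed ratio $\mu$ and $\Omega_-\to\infty$,

$$T_{\min}(a)=T^{(\eta)}(a)+O(1/\Omega_-).\tag{28}$$

This value is achieved, within the stated error, by using $\Omega_-$ where $\cos\Theta>\eta$ and $\Omega_+$ elsewhere. If $\eta^2\gamma>\lambda$, Eq. (28) also holds for $a=0$.

*Proof.* For large $\Omega$, Eq. (11) gives $\nu/\Omega\to1$, since

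$$\lambda-r=\frac{g^2r}{r^2+\Omega^2}=\frac{g^2\lambda}{\Omega^2}+O(\Omega^{-4}).$$

By Eqs. (13) and (23), $A(t)=e^{-(\lambda-r)t}[1+O(\Omega^{-2})]$ uniformly in $t$. This proves Eq. (27).

For a general flight, put $\mathbf e=(\cos\Theta,\sin\Theta)$. Divide time into turns, during each of which $\Theta$ advances by $2\pi$. Let $\mathbf m(t)$ be the time average of $\mathbf e$ over the turn containing $t$. For any angle $\Theta_0$, the substitution $dt=d\Theta/\Omega$ gives

$$\int_{\rm turn}[\cos(\Theta-\Theta_0)-\eta]\,dt\le\frac{2(\sin\alpha-\alpha\cos\alpha)}{\Omega_-}-\frac{2[\sin\alpha+(\pi-\alpha)\cos\alpha]}{\Omega_+}=0.$$

The last equality is Eq. (25). Hence $|\mathbf m|\le\eta$. The two-velocity flight in the theorem has $\mathbf m=(\eta,0)$ on every turn.

Equation (3) can be written as

$$\dot A=-g\,\mathbf e\cdot\mathbf Y,\qquad\dot{\mathbf Y}=gA\,\mathbf e-\lambda\mathbf Y,\qquad\mathbf Y(0)=0.$$

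Let $\bar A$ be the solution with $\mathbf e$ replaced by $\mathbf m$. Its kernel is $g^2e^{-\lambda(t-s)}\mathbf m(t)\cdot\mathbf m(s)$. Lemma 3 gives $\bar A\ge A^{(\eta)}$ up to the first zero of $A^{(\eta)}$. For the two-velocity flight, $\bar A=A^{(\eta)}$ at all times.

We bound $A-\bar A$ by integration by parts, following the method of Ref. [20]. The vector $\boldsymbol\xi=\int_0^t(\mathbf e-\mathbf m)$ vanishes at the ends of every turn. A turn lasts at most $2\pi/\Omega_-$, and the mean of $|\mathbf e-\mathbf m|^2$ over it is at most one. Integrating from the two ends of the turn gives

$$g|\boldsymbol\xi|\le\frac g2\int_{\rm turn}|\mathbf e-\mathbf m|\,dt\le\epsilon,\qquad\epsilon=\frac{\pi g}{\Omega_-}.$$

Fix $T$, and solve the adjoint system

$$\dot{\hat A}=-g\,\mathbf m\cdot\hat{\mathbf Y},\qquad\dot{\hat{\mathbf Y}}=g\hat A\,\mathbf m+\lambda\hat{\mathbf Y},\qquad(\hat A,\hat{\mathbf Y})(T)=(1,0).$$

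As in Eq. (7), both $(A,\mathbf Y)$ and $(\hat A,\hat{\mathbf Y})$ have norm at most one on $[0,T]$. Each of $\int_0^T|\mathbf Y|^2$ and $\int_0^T|\hat{\mathbf Y}|^2$ is at most $1/(2\lambda)$.

Put $\mathbf W=A\hat{\mathbf Y}-\hat A\mathbf Y$. Differentiating $A\hat A+\mathbf Y\cdot\hat{\mathbf Y}$ and using $\hat A(0)=\bar A(T)$ gives

$$A(T)-\bar A(T)=g\int_0^T\dot{\boldsymbol\xi}\cdot\mathbf W\,dt.$$

Direct differentiation also gives

$$\dot{\mathbf W}=-gA\hat A\,\dot{\boldsymbol\xi}+\lambda(A\hat{\mathbf Y}+\hat A\mathbf Y)-g(\mathbf e\cdot\mathbf Y)\hat{\mathbf Y}+g(\mathbf m\cdot\hat{\mathbf Y})\mathbf Y.$$

After integration by parts, the boundary term is at most $\epsilon$. The term with $\lambda$ contributes at most $\epsilon\sqrt{2\lambda T}$, and the last two terms together at most $\epsilon g/\lambda$. The first term contributes $\frac{g^2}{2}\int A\hat A\,\frac{d}{dt}|\boldsymbol\xi|^2$. We integrate it by parts once more, using $|\frac{d}{dt}(A\hat A)|\le g(|\mathbf Y|+|\hat{\mathbf Y}|)$. Altogether, every flight satisfies

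$$|A(T)-\bar A(T)|\le\epsilon\Big(1+\frac g\lambda+\sqrt{2\lambda T}\Big)+\frac{\epsilon^2}{2}\Big(1+g\sqrt{2T/\lambda}\Big).\tag{29}$$

Thus every flight has $A\ge A^{(\eta)}-O(\epsilon)$ up to time $T^{(\eta)}(a)$. The two-velocity flight has $A=A^{(\eta)}+O(\epsilon)$ on any fixed interval. The function $A^{(\eta)}$ decreases strictly up to its first zero, and it crosses the level $a$ with negative derivative. These facts give both sides of Eq. (28). ∎

For a small tolerance, $\eta\simeq(\mu-1)/\pi$, and the limit in Eq. (28) becomes

$$T^{(\eta)}(a)\simeq\frac{4\pi^2}{\gamma(\mu-1)^2}\ln\frac1a,\qquad0<a<1.\tag{30}$$

Slowing down once per wavelength creates a sideband resonant with the cavity, a mechanism known from modulated decay [21]. Theorem 3 shows that no admissible motion exploits it more effectively in this limit.

## 4. Conclusion

We have studied the least time in which a moving qubit can reach a given state inside a leaky cavity, with an arbitrary time-dependent velocity in a given interval. The results assume a resonant cavity at zero temperature, the long-cavity limit and the nonrelativistic kernel, whose error is bounded uniformly in time.

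Faster motion always slows the loss of coherence exactly when all admissible flights are Markovian. One test flight decides this, and the slowest uniform flight then attains the minimum time. For strong coupling, the orthogonalization time in uniform motion increases strictly with the velocity until the orthogonal state becomes unreachable. These results prove precise forms of the trend observed in Ref. [11] and identify its limits.

At high velocity, the decay time of a uniform flight grows as $v^2$. With any fixed relative tolerance in the velocity, the guaranteed time instead approaches the finite value in Eq. (28). For windows of intermediate velocity that are neither ordered nor covered by Eq. (24), we have not determined the optimal flight.
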